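# The criterion for linear rigidity from one triangle inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melleray, Petrov and Vershik characterized the metric spaces that have a unique linearly dense isometric embedding into a Banach space. We give a short proof of their full theorem. The main implication follows from one triangle inequality and two substitutions. The other implications follow from an identity for the double-point seminorm and basic finite-dimensional convexity. The proof uses no transport plans, graphs or error estimates.

## 1. The theorem

Let $(X,\rho)$ be a nonempty metric space. Let $V_0$ be the space of finitely supported real measures on $X$ of total mass $0$, and let $P$ be the set of finitely supported probability measures. Write

$$\langle f,\mu\rangle=\sum_z f(z)\mu(z),\qquad \rho_x=\rho(x,\cdot).$$

The functions $\rho_x$ are the *distance functions*. They are 1-Lipschitz.

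A seminorm $N$ on $V_0$ is *compatible* if $N(\delta_a-\delta_b)=\rho(a,b)$ for all $a,b\in X$. The *Kantorovich–Rubinstein* (or *maximal*) norm and the *double-point* seminorm are

$$K(\mu)=\sup_{f\ \text{1-Lipschitz}}\langle f,\mu\rangle,\qquad D(\mu)=\sup_{x,y\in X}\tfrac12\,\big|\langle\rho_y-\rho_x,\mu\rangle\big|.$$

Both are compatible: $D\le K$, and taking $(x,y)=(a,b)$ gives

$$\rho(a,b)\le D(\delta_a-\delta_b)\le K(\delta_a-\delta_b)\le\rho(a,b).$$

Both are finite because the vectors $\delta_a-\delta_b$ span $V_0$. Also, $K$ is a norm: if $\mu(a)\neq0$, then the 1-Lipschitz function $\operatorname{dist}(\cdot,\operatorname{supp}\mu\setminus\{a\})$ has nonzero pairing with $\mu$.

Let $\mathrm{PLip}(X)$ be the space of Lipschitz functions modulo constants, normed by the Lipschitz constant, and let $B_X$ be its closed unit ball. Its weak\* topology is defined by the pairing with $V_0$. A 1-Lipschitz function on a finite set $F\subset X$ is *extremal* if its class is an extreme point of $B_F$.

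**Theorem** (Melleray–Petrov–Vershik [MPV, Theorem 2]). *The following are equivalent.*

1. *$X$ is linearly rigid, that is, all compatible norms on $V_0$ coincide.*
2. *$D=K$.*
3. *For every nonempty finite $F\subset X$, every extremal $f$ on $F$ and every $\varepsilon>0$, there are $x\in X$ and $c\in\mathbb R$ with $|f(z)-c-\rho(x,z)|<\varepsilon$ for all $z\in F$.*
4. *The weak\* closed convex hull of the distance functions is $B_X$.*

The proof below needs neither completeness nor separability. It also shows that under these conditions every compatible *seminorm* equals $K$.

## 2. Previous work and what is new

Holmes [H1, H2] proved that the Urysohn space is linearly rigid. The general criterion is due to [MPV], where condition (4) is credited to a referee. Later papers compare particular compatible seminorms [Z1, Z2, OO]. The only proof of the general criterion that I know of is the original one. Its authors remark that the Krein–Milman theorem can shorten (1)⇔(3), but they give no details.

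The contribution of this note is a simpler proof. It is organized around the following substitution principle.

> **(S)** Let $\mu\in V_0$ and $c\in\mathbb R$. If $\langle f,\mu\rangle\le c$ for every distance function $f$, then $\langle f,\mu\rangle\le c$ for every 1-Lipschitz function $f$.

The two proofs differ as follows.

**Proving rigidity.** In [MPV], a measure is decomposed optimally into elementary transports. These are placed on a facet of the Kantorovich–Rubinstein polytope, and the facet is identified with an extremal function. The norm is then estimated in two cases, first for transports with a common source and then in general, with an $\varepsilon$-approximation in each.

Here the measure is only split into its positive and negative parts, and (S) is applied twice to a single inequality. The use of two auxiliary points is already present in [MPV]. The optimal decomposition, the facets, the extremal functions and the case distinction all disappear from this implication.

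**Using the double-point condition.** In [MPV], one forms the graph of pairs on which an extremal function has slope one and proves that it is connected. One then builds a test measure from its edges and propagates errors along paths. Here (S) is read off from the identity (3.2) below.

**Conditions (3) and (4).** Their equivalence is sketched in [MPV] using extreme points of the infinite-dimensional ball $B_X$. That route needs care, since a restriction of an extremal function need not be extremal. Here (3), (4) and (S) are three descriptions of the same equality between finite-dimensional convex sets.

The proof also allows for the fact, observed by Ostrovska and Ostrovskii [OO], that $D$ need not be a norm.

We use the Hahn–Banach theorem and three textbook facts about finite-dimensional spaces [R, §§13, 17, 18]:

- The convex hull of a compact set is compact.
- A compact convex set is the convex hull of its extreme points (Minkowski's theorem).
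- A compact convex set is determined by its support function, that is, by the maxima of linear functionals on it.

No result of [MPV] is used.

## 3. Proof of the theorem

We prove (S)⇒(1)⇒(2)⇒(S), and then show that (3) and (4) restate (S).

### (S) ⇒ (1)

Let $N$ be a compatible seminorm. We show that $N=K$.

The inequality $N\le K$ is classical and does not need (S). Given $\mu\in V_0$, the Hahn–Banach theorem provides a linear functional $\ell$ with $|\ell|\le N$ and $\ell(\mu)=N(\mu)$. Fix $o\in X$. The function $f(z)=\ell(\delta_z-\delta_o)$ is 1-Lipschitz, so $N(\mu)=\langle f,\mu\rangle\le K(\mu)$.

For the reverse inequality, homogeneity lets us assume that $\mu=\alpha-\beta$ with $\alpha,\beta\in P$. For all $x,y\in X$, the triangle inequality and the convexity of $N$ give

$$
\begin{aligned}
\rho(x,y)&\le N(\delta_x-\beta)+N(\beta-\alpha)+N(\alpha-\delta_y)\\
&\le\langle\rho_x,\beta\rangle+N(\mu)+\langle\rho_y,\alpha\rangle .
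\end{aligned}\tag{3.1}
$$

Equivalently,

$$\langle\rho_y,\ \delta_x-\alpha\rangle\le\langle\rho_x,\beta\rangle+N(\mu).$$

For fixed $x$ this holds for all $y$. By (S), we may therefore replace $\rho_y$ by the 1-Lipschitz function $-\rho_x$. Since $\rho_x(x)=0$, the left side becomes $\langle\rho_x,\alpha\rangle$, and so

$$\langle\rho_x,\mu\rangle\le N(\mu).$$

This holds for all $x$. By (S) again, we may replace $\rho_x$ by any 1-Lipschitz function. Hence $K(\mu)\le N(\mu)$.

### (1) ⇒ (2)

Both $K$ and $(K+D)/2$ are compatible norms. They coincide by (1), so $D=K$.

### (2) ⇒ (S)

Put $h(\mu)=\sup_x\langle\rho_x,\mu\rangle$. Then $h(\pm\mu)\le K(\mu)$, and (S) says exactly that $h=K$.

In the definition of $D$ the absolute value can be dropped, by symmetry in $x$ and $y$. Since $x$ and $y$ vary independently,

$$D(\mu)=\tfrac12\big(h(\mu)+h(-\mu)\big).\tag{3.2}$$

Both $h(\mu)$ and $h(-\mu)$ are at most $K(\mu)$. So $D(\mu)=K(\mu)$ forces $h(\mu)=K(\mu)$.

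### (S) ⇔ (3) ⇔ (4)

Let $F\subset X$ be finite and nonempty. The dual of the finite-dimensional space $\mathrm{PLip}(F)$ consists of the $\mu\in V_0$ supported in $F$. Restriction maps $B_X$ onto $B_F$, because a 1-Lipschitz function $f$ on $F$ has the 1-Lipschitz extension $\min_{z\in F}\,(f(z)+\rho_z)$ (McShane's formula [M]).

Let $C_F\subset B_F$ be the closure in $\mathrm{PLip}(F)$ of $\{\rho_x|_F:x\in X\}$. It is compact. Hence $\operatorname{conv}C_F$ is compact and is the closed convex hull of the restricted distance functions. We check that each of (S), (3) and (4) is equivalent to

$$\operatorname{conv}C_F=B_F\quad\text{for every nonempty finite }F\subset X.\tag{3.3}$$

*Condition (S).* On measures supported in $F$, the functions $h$ and $K$ are the support functions of $\operatorname{conv}C_F$ and $B_F$. So $h=K$ is equivalent to (3.3).

*Condition (3).* It says that, for every $F$, the set $C_F$ contains all extreme points of $B_F$. This implies (3.3) by Minkowski's theorem. Conversely, an extreme point of $B_F$ that is a convex combination of points of $C_F$ must equal one of them.

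*Condition (4).* The ball $B_X$ is convex and weak\* closed, and it contains the distance functions. So (4) says that their convex hull is weak\* dense in $B_X$. Any finitely many elements of $V_0$ are supported in a common finite set, so weak\* density means density after restriction to each finite $F$. This is (3.3). ∎

## 4. Complements

Nothing in this section is needed for the proof above.

**Embeddings.** We recall why the theorem describes uniqueness of embeddings. An isometric embedding $i$ of $X$ into a Banach space is *linearly dense* if $i(X)$ has dense affine span. It defines the compatible seminorm

$$N_i(\mu)=\Big\|\sum_z\mu(z)\,i(z)\Big\|.$$

Every compatible seminorm $N$ arises in this way: send $x$ to $\delta_x-\delta_o$ in the completion of $V_0/\ker N$.

For two such embeddings, $N_i=N_j$ holds exactly when

$$\sum_k t_k\,i(z_k)\longmapsto\sum_k t_k\,j(z_k),\qquad \sum_k t_k=1,$$

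is a well-defined isometry. It then extends to an affine isometry of one Banach space onto the other. So the embedding is unique exactly when all compatible seminorms coincide. This is equivalent to (1), because (S)⇒(1) was proved for seminorms.

**Holmes's theorem.** In the Urysohn space, every function $g$ on a finite subset that satisfies

$$|g(a)-g(b)|\le\rho(a,b)\le g(a)+g(b)$$

is the restriction of a distance function. Every 1-Lipschitz function on a finite set satisfies these inequalities after a large constant is added. So (S) holds, and Holmes's theorem follows from the first implication of Section 3 alone.

The same argument yields two statements that are not in [MPV]. For the first, give $P$ the metric $K(\alpha-\beta)$ and identify $x$ with $\delta_x$. Following Dress [Dr], call a metric space $Y\supset X$ a *tight extension* of $X$ if every pseudometric on $Y$ that is at most the given metric, and agrees with it on $X$, equals it.

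**Corollary 1.** *$X$ is linearly rigid if and only if $P$ is a tight extension of $X$.*

*Proof.* Suppose that $X$ is linearly rigid, and let $d$ be such a pseudometric on $P$. Then

$$d(\delta_x,\beta)\le K(\delta_x-\beta)\le\langle\rho_x,\beta\rangle$$

for all $x\in X$ and $\beta\in P$. So the inequality between the two ends of (3.1) holds with $d(\alpha,\beta)$ in place of $N(\mu)$. The same two substitutions give $K(\alpha-\beta)\le d(\alpha,\beta)$.

Conversely, every compatible norm $N$ satisfies $N\le K$. Tightness applied to $d(\alpha,\beta)=N(\alpha-\beta)$ gives $N=K$. ∎

Bounding a distance from below by two points of $X$, as in (3.1), is a standard device in the theory of tight extensions due to Isbell [I] and Dress [Dr]. See also [L, §3].

The second statement is a stable form of (2)⇒(1).

**Corollary 2.** *Let $\varepsilon\ge0$, and suppose that $D\ge K-\varepsilon$ on $P-P$. Then every compatible seminorm $N$ satisfies $K-4\varepsilon\le N\le K$ on $P-P$.*

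*Proof.* By (3.2), $h\ge2D-K\ge K-2\varepsilon$ on $P-P$. So (S) holds for these measures with $c+2\varepsilon$ in its conclusion. The two substitutions after (3.1) concern $\delta_x-\alpha$ and $\alpha-\beta$, which both lie in $P-P$. Each loses at most $2\varepsilon$, so $K(\alpha-\beta)\le N(\alpha-\beta)+4\varepsilon$. The bound $N\le K$ always holds. ∎
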